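\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\OO}{{\rm O}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kr}{{\mathcal R}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\id}{{\rm id}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{Twisted K3 surfaces and relative Jacobians}
\author{Claude}
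\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts and Stellari showed that a Fourier--Mukai equivalence of twisted
K3 surfaces induces a Hodge isometry of the twisted Mukai lattices and that,
for Picard number at least twelve, every orientation preserving Hodge
isometry arises in this way. We give a short proof of their theorem. The only
moduli space it uses is the relative Jacobian of a genus one pencil, and the
orientation is read off from multiplication by the class of a fibre. The
untwisted derived Torelli theorem is not assumed.
\end{abstract}

\maketitle

The Mukai lattice of a complex K3 surface $X$ is the group $H^*(X,\IZ)$ with
the pairing
$$\langle x,y\rangle=(x_2.y_2)-x_0y_4-x_4y_0,$$
where $x=(x_0,x_2,x_4)$ is the decomposition by degree. It is isometric to
$\widetilde\Lambda=\Lambda\oplus U$, where $U$ is the hyperbolic plane and
$\Lambda=U^{\oplus3}\oplus(-E_8)^{\oplus2}$ is the K3 lattice. We write
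$\pt=(0,0,1)$.

A B-field $B\in H^2(X,\IQ)$ twists both the sheaves on $X$ and the period of
$X$. It defines a Brauer class $\alpha_B$, and with it the bounded derived
category $\Db(X,\alpha_B)$ of twisted coherent sheaves. It also defines a
weight-two Hodge structure $\tH(X,B,\IZ)$ on the Mukai lattice. The
$(2,0)$-part is spanned by $\exp(B)\sigma$, for $\sigma$ a non-zero
holomorphic two-form, and the $(1,1)$-part is orthogonal to this class and its
conjugate. We omit $B$ when it is zero. If $\omega$ is a K\"ahler class, the
real and imaginary parts of $\exp(B)\sigma$ and of $\exp(B+i\omega)$ orient
the four positive directions of the lattice. An isometry is called
\emph{orientation preserving} if it respects these natural orientations.

Our purpose is to give a simpler proof of the main theorem of Huybrechts and
Stellari \cite[Thm.\ 0.4]{HS1}.

\begin{theorem}\label{main}
Let $X$ and $X'$ be algebraic K3 surfaces with rational B-fields $B$ and $B'$.

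{\rm i)} Every Fourier--Mukai equivalence
$\Phi:\Db(X,\alpha_B)\cong\Db(X',\alpha_{B'})$ induces, through the twisted
Mukai vector of its kernel, a Hodge isometry
$$\Phi_*^{B,B'}:\tH(X,B,\IZ)\cong\tH(X',B',\IZ).$$

{\rm ii)} If $\rho(X)\geq12$, then every orientation preserving Hodge isometry
$g:\tH(X,B,\IZ)\cong\tH(X',B',\IZ)$ equals $\Phi_*^{B,B'}$ for such an
equivalence $\Phi$.
\end{theorem}

Their other principal result \cite[Thm.\ 0.1]{HS1} follows from it. To state
it, regard K3 surfaces as complex structures on one manifold $M$ and identify
$H^*(M,\IZ)$ with $\widetilde\Lambda$. Let $\OO_+(\widetilde\Lambda)$ be the
group of isometries that preserve an orientation of the positive directions.

\begin{corollary}\label{group}
Every $g\in\OO_+(\widetilde\Lambda)$ is of the form $\Phi_*^{B,B'}$ for a
Fourier--Mukai equivalence $\Phi:\Db(X,\alpha_B)\cong\Db(X',\alpha_{B'})$
between algebraic K3 surfaces. One can take $B=0$ and $B'$ integral.
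\end{corollary}

We know of two earlier proofs of part ii). The one in \cite{HS1} presents both
twisted surfaces as moduli spaces of stable sheaves on untwisted ones. This
takes Mukai's existence results for stable sheaves \cite{Mu} and
C\u{a}ld\u{a}raru's computation of the obstruction to a universal family
\cite{C2}. It then appeals to the derived Torelli theorem of Mukai and Orlov
\cite{Mu,Or} in the refined form of \cite{HLOY}. The second proof \cite{HS2}
works for all Picard numbers. It rests on Yoshioka's moduli spaces of twisted
sheaves and his theorem that they are non-empty \cite{Y}. In both proofs one
has to know that universal families preserve the orientation. This occupies
\cite[Sect.\ 5]{HS1}, where it is deduced from the positivity of determinant
line bundles. (All equivalences are now known to preserve the orientation
\cite{HMS,R}, but that lies much deeper.)

\medskip

None of the results just listed is needed here. Two elementary observations
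take their place.

I) \emph{A Hodge isometry that intertwines the multiplications by two non-zero
nef classes preserves the orientation.} This settles the question of
orientation for any kernel that lives on the fibre product of two genus one
pencils.

II) \emph{If $\rho(X)\geq12$, then $\tH(X,B,\IZ)$ is the Mukai lattice of an
untwisted K3 surface $Z$ with $U\subset\Pic(Z)$. On such a surface, line bundle
twists and the spherical twist in $\ko_Z$ move every algebraic Mukai vector
into $\Pic(Z)$.} The second assertion is the Euclidean algorithm for a
$2\times2$ matrix. It turns the class of a point of $X$ into the class of a
genus one pencil on $Z$. The only stable sheaves we then have to exhibit are
line bundles on a smooth elliptic curve.

\medskip

Besides the classical theory of K3 surfaces and their lattices, we quote two
sources of equivalences: spherical twists on an untwisted surface, and
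universal families (Theorem \ref{MC}), the latter for relative Jacobians only.
Both are also quoted in \cite{HS1}. For part i) we keep Mukai's strategy, as
\cite{HS1} does, but shorten three steps. The ordinary
Grothendieck--Riemann--Roch formula replaces the differentiable one, the
K\"unneth formula gives integrality, and the kernel of the identity functor
need not be determined.

The work closest to II) is that of Ma \cite[Thm.\ 1.2]{Ma}, who showed that all
twisted Fourier--Mukai partners of a K3 surface with $U\subset\Pic$ are
relative Jacobians of it. He obtains this from a classification of partners
that depends on \cite{HS2,Y}, whereas we argue in the opposite direction. The
matrix computation is the classical one behind Eichler's criterion, see
\cite[Sect.\ 3]{GHS}. Reducing to an isometry that fixes $\pt$ and then
applying the Global Torelli theorem is the method of \cite{Mu,Or}, adapted to
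twists in \cite{HS2}. The use of topological K-theory for the Mukai lattice is
taken from \cite{AT}.

\smallskip

The paper is arranged as follows. Section \ref{Chern} recalls the twisted Chern
character and proves the properties we need, and Section \ref{Coh} deduces
part i). Observation I) is proved in Section \ref{Orient} and applied to
Jacobians in Section \ref{Jac}. Section \ref{Lift} contains II) and the proofs
of part ii) and of Corollary \ref{group}.

\section{Twisted Mukai vectors}\label{Chern}

In this section $S$ is an algebraic K3 surface or a product of such surfaces.
We put $\ee(t)=\exp(2\pi it)$, and $(\delta t)_{ijk}=t_{ij}+t_{jk}+t_{ki}$ for
an alternating \v{C}ech cochain $t$. Signs are fixed so that a line bundle with
gluing maps $\ee(t_{ij})$ has first Chern class $-[\delta t]$.

A B-field will always come with a rational \v{C}ech cocycle $\{B_{ijk}\}$ on a
finite analytic cover, which we refine whenever necessary. An
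$\alpha_B$-twisted sheaf $E$ is given by local coherent sheaves $E_i$ and
gluing isomorphisms $\varphi_{ij}$ whose composition around a triple
intersection is $\ee(B_{ijk})$. We use the formalism of \cite[Ch.\ 1--3]{C1},
summarized in \cite[Sect.\ 2]{C2}. Thus there are twisted vector bundles of
positive rank, every twisted sheaf has a finite resolution by twisted vector
bundles, and the derived functors satisfy the projection formula, base change
and duality.

The following definition is the one of \cite[Sect.\ 1]{HS1}. Choose
differentiable functions $a_{ij}$ with $\delta a=-B$. For a twisted vector
bundle $E$, the maps $\varphi_{ij}\cdot\ee(a_{ij})$ glue the $E_i$ to an
ordinary differentiable bundle $E_B$. Two choices of $a$ differ by a
coboundary, as the sheaf of differentiable functions is fine, and so give
isomorphic bundles. By additivity, every $E\in\Db(S,\alpha_B)$ has a class
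$E_B\in K^0_{\rm top}(S)$. Set
$$\ch^B(E):=\ch(E_B),\qquad v^B(E):=\ch^B(E)\cdot\sqrt{\td(S)}.$$
By construction, $\ch^B$ is compatible with pull-backs and duals, and
$$\ch^{B_1+B_2}(E_1\otimes E_2)=\ch^{B_1}(E_1)\cdot\ch^{B_2}(E_2).$$
If the cocycle $B$ is integral, then $E$ is untwisted and
$\ch^B(E)=\exp(B)\cdot\ch(E)$.

\begin{lemma}\label{basic}
{\rm i)} The class $\exp(-B)\cdot\ch^B(E)$ lies in $\bigoplus_pH^{p,p}(S)$.

{\rm ii)} For a morphism $u:S'\to S$ and $E\in\Db(S',\alpha_{u^*B})$ one has
$$\ch^B(Ru_*E)\cdot\td(S)=u_*\bigl(\ch^{u^*B}(E)\cdot\td(S')\bigr).$$

{\rm iii)} If $c\in H^2(S,\IZ)$ and $(B-c)^{0,2}=0$, then there is an
$\alpha_B$-twisted line bundle $L$ with $\ch^B(L)=\exp(c)$.
\end{lemma}

\begin{proof}
i) We argue as in \cite{HS1}. We may assume that $E$ is locally free of rank
$r>0$. Choose $n>0$ such that the cocycle $nB$ is integral. The class in
question has constant term $r$, and its $n$-th power is the Chern character of
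the ordinary holomorphic bundle $E^{\otimes n}$. By the binomial series it is
therefore a rational polynomial in $\ch(E^{\otimes n})$.

ii) Let $G$ be an $\alpha_{-B}$-twisted vector bundle of positive rank on $S$,
and multiply both sides by the invertible class $\ch^{-B}(G)$. By the
projection formula, the assertion becomes the Grothendieck--Riemann--Roch
formula for the untwisted complex $E\otimes u^*G$.

iii) Represent $c$ by an integral cocycle. Since $B-c$ vanishes in
$H^2(S,\ko_S)$, we have $B-c=\delta h$ with holomorphic functions $h_{ij}$. The
maps $\ee(h_{ij})$ define an $\alpha_B$-twisted line bundle $L$, and
${\rm c}_1(L_B)=-[\delta h+\delta a]=c$.
\end{proof}

Part iii) combines two of the examples in \cite[Sect.\ 1]{HS2}. Applied to a
coboundary and $c=0$, it also shows that the categories attached to two
cocycles for the same B-field can be identified compatibly with $\ch^B$. So the
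choice of cocycle is immaterial for Theorem \ref{main}.

\section{From equivalences to Hodge isometries}\label{Coh}

Let $q$ and $p$ be the projections from $X\times X'$ to $X$ and $X'$. Consider
a Fourier--Mukai functor
$$\Phi=Rp_*\bigl(q^*(~~)\otimes\ke\bigr):
\Db(X,\alpha_B)\to\Db(X',\alpha_{B'}).$$
Its kernel $\ke$ is twisted by $p^*B'-q^*B$, and we write $v(\ke)$ for the
Mukai vector with respect to this B-field. One defines
$$\Phi_*=\Phi_*^{B,B'}:H^*(X,\IQ)\to H^*(X',\IQ),\qquad
x\mapsto p_*\bigl(q^*x\cdot v(\ke)\bigr).$$
The rules
\begin{equation}\label{funct}
v^{B'}(\Phi(E))=\Phi_*(v^B(E)),\qquad(\Psi\circ\Phi)_*=\Psi_*\circ\Phi_*,
\end{equation}
where $\Psi\circ\Phi$ is given the convolution of the two kernels, follow from
multiplicativity and Lemma \ref{basic}, ii), applied to the projections
$X\times X'\to X'$ and $X\times X'\times X''\to X\times X''$. For $X=X'$ and
the diagonal $\Delta$, the same lemma gives
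\begin{equation}\label{diag}
v(\Delta_*F)=\Delta_*\ch^{B'-B}(F).
\end{equation}
Hence the kernel $\Delta_*F$ acts on cohomology as multiplication by
$\ch^{B'-B}(F)$.

\begin{proof}[Proof of Theorem \ref{main}, {\rm i)}]
Let $\Phi$ be an equivalence with kernel $\ke$.

\smallskip

1) \emph{The map $\Phi_*$ is integral.} The cohomology of a K3 surface is
torsion free and concentrated in even degrees. So the K\"unneth formula
\cite{At} reads
$$K^0_{\rm top}(X\times X')=K^0_{\rm top}(X)\otimes K^0_{\rm top}(X').$$
A topological bundle on a K3 surface has Mukai vector
$(r,{\rm c}_1,{\rm c}_1^2/2-{\rm c}_2+r)$, which is integral because the
intersection form is even. Therefore
$v(\ke)\in H^*(X,\IZ)\otimes H^*(X',\IZ)$.

\smallskip

2) \emph{The map $\Phi_*$ is an isometry.} By duality, the right adjoint $\Psi$
of $\Phi$, which is its inverse, has kernel $\ke^\vee[2]$. The Mukai vector of
this kernel is $v(\ke)^\vee$, where $(~~)^\vee$ acts by $(-1)^k$ on $H^{2k}$.
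Since $\langle x,y\rangle=-\int x^\vee\cdot y$, we have
$$\langle\Phi_*x,y\rangle
=-\int_{X\times X'}q^*x^\vee\cdot v(\ke)^\vee\cdot p^*y
=\langle x,\Psi_*y\rangle.$$
We claim that $\Psi_*\Phi_*=\id$. The functor $\Psi\circ\Phi$ fixes every
skyscraper sheaf, so its kernel $\kr$ is supported on the diagonal. Filter the
cohomology sheaves of $\kr$ by the powers of the ideal of the diagonal. This
writes the class of $\kr$ as an integral combination of sheaves $\Delta_*F$.
By (\ref{diag}), $\Psi_*\Phi_*$ is then multiplication by some class
$\xi\in H^*(X,\IQ)$. For an $\alpha_B$-twisted vector bundle $G$ of positive
rank, (\ref{funct}) gives $\xi\cdot v^B(G)=v^B(G)$. As $v^B(G)$ is invertible,
$\xi=1$.

Thus $\Phi_*$ is an isometric embedding between unimodular lattices of the same
rank, and so it is bijective.

\smallskip

3) \emph{The map $\Phi_*$ respects the Hodge structures.} By Lemma \ref{basic},
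i), we have $v(\ke)=\exp(p^*B'-q^*B)\cdot\kappa$, where $\kappa$ is a sum of
classes of type $(k,k)$. Hence
$$\Phi_*(\exp(B)\sigma)=\exp(B')\cdot p_*(q^*\sigma\cdot\kappa),$$
and the last factor lies in $\bigoplus_kH^{k+2,k}(X')=H^{2,0}(X')$.
\end{proof}

We say that a Hodge isometry \emph{lifts} if it is induced by a Fourier--Mukai
equivalence. By (\ref{funct}) and step 2), compositions and inverses of
isometries that lift do so as well.

\section{Nef classes detect the orientation}\label{Orient}

The real $(1,1)$-part of $\tH(X,B,\IZ)$ is the space
$$V=\exp(B)\cdot\bigl(H^0(X,\IR)\oplus H^{1,1}(X,\IR)\oplus H^4(X,\IR)\bigr)$$
of signature $(2,20)$. By a \emph{frame} we mean an ordered basis $(x,y)$ of a
positive definite plane in $V$. The frames form two connected components, which
are exchanged by swapping $x$ and $y$. Call a frame \emph{direct} if it lies in
the component of
\begin{equation}\label{frame}
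\bigl(\exp(B)\cdot(1-\omega^2/2),\ \exp(B)\cdot\omega\bigr),
\end{equation}
where $\omega$ is a K\"ahler class. A Hodge isometry is complex linear on the
$(2,0)$-part, so it always respects the orientation of the two positive
directions orthogonal to $V$. It is therefore orientation preserving if and
only if it takes direct frames to direct frames.

\begin{lemma}\label{detect}
Let $f\in\Pic(X)$ be nef and non-zero. Then a frame $(x,y)$ is direct if and
only if $\langle f\cdot x,y\rangle>0$.
\end{lemma}

\begin{proof}
The form
$$\langle f\cdot x,y\rangle=x_0\,(f.y_2)-y_0\,(f.x_2)$$
is alternating and takes the value $(f.\omega)>0$ on (\ref{frame}). So it is
enough to show that it does not vanish on any positive definite plane
$P\subset V$.

If $y\in V$ has $y_0=0$, then $y_2\in H^{1,1}(X,\IR)$ and
$\langle y,y\rangle=y_2^2$. By the Hodge index theorem, $P$ cannot consist of
such classes only. Hence $P$ has a basis $x,y$ with $x_0=1$ and $y_0=0$, on
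which the form takes the value $(f.y_2)$. Since $y_2^2>0$, $f^2\geq0$ and
$f\neq0$, this is non-zero, again by the Hodge index theorem.
\end{proof}

\begin{corollary}\label{crit}
Let $g:\tH(X,B,\IZ)\cong\tH(X',B',\IZ)$ be a Hodge isometry.

{\rm i)} Suppose there are non-zero nef classes $f$ on $X$ and $f'$ on $X'$
with $g(f\cdot x)=f'\cdot g(x)$ for all $x$. Then $g$ is orientation
preserving.

{\rm ii)} Suppose $g$ is orientation preserving and $g(\pt)=\pt$. Then the map
$\bar g:H^2(X,\IZ)\to H^2(X',\IZ)$ induced on $\pt^\perp/\IZ\,\pt$ is a Hodge
isometry that respects the positive cones.
\end{corollary}

\begin{proof}
i) We have $\langle f'\cdot g(x),g(y)\rangle=\langle f\cdot x,y\rangle$, so
Lemma \ref{detect} applies.

ii) The isometry $\bar g$ respects the Hodge structures because
$\exp(B)\sigma\equiv\sigma$ modulo $\IC\,\pt$. Moreover, $g$ preserves the
degree zero part $x_0=-\langle x,\pt\rangle$. So the image of (\ref{frame}) is
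a direct frame of the form $((1,*,*),(0,\bar g(\omega),*))$. For an ample class
$f'$ on $X'$, Lemma \ref{detect} gives $(f'.\bar g(\omega))>0$.
\end{proof}

\section{Relative Jacobians preserve the orientation}\label{Jac}

We first recall the standard fact on two-dimensional moduli spaces, see
\cite[Thm.\ 1.4]{Mu} and \cite[Thm.\ 1.2]{C2}. Stability is defined for pure
sheaves by the reduced Hilbert polynomial. For a textbook account, including
the sheaves on fibres that concern us, see \cite[Sects.\ 10.3, 11.4, 16.4]{H}.

\begin{theorem}\label{MC}{\bf (Mukai, C\u{a}ld\u{a}raru)}
Let $(Z,H)$ be a polarized K3 surface and let $v\in\tH^{1,1}(Z,\IZ)$ be
primitive and isotropic. Assume that semistable sheaves with Mukai vector $v$
exist and are all stable. Then their moduli space $Y$ is an algebraic K3
surface. For some $\beta\in{\rm Br}(Y)$ there is a
$\beta^{-1}\boxtimes1$-twisted universal sheaf on $Y\times Z$, and it is the
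kernel of an equivalence $\Db(Y,\beta)\cong\Db(Z)$.
\end{theorem}

Note that non-emptiness is a hypothesis here, and that nothing is asserted
about the class $\beta$ or about the orientation.

Let $\pi:Z\to\IP^1$ be a genus one fibration of an algebraic K3 surface; it
need not have a section. The class $f$ of a fibre is primitive, and the members
of $|f|$ are exactly the fibres.

\begin{proposition}\label{jacobian}
For every $d>0$ there exist an algebraic K3 surface $Y$, a rational B-field $A$
on $Y$ and a Fourier--Mukai equivalence $\Phi:\Db(Y,\alpha_A)\cong\Db(Z)$ such
that $\Phi_*^{A,0}$ is orientation preserving and sends $\pt$ to $(0,f,d)$.
\end{proposition}

\begin{proof}
The vector $v=(0,f,d)$ is primitive and isotropic. It is the Mukai vector of a
line bundle of degree $d$ on a smooth fibre, and such a sheaf is stable for
every polarization $H$.

A strictly semistable sheaf with Mukai vector $v$ has a subsheaf with Mukai
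vector $(0,c,k)$, where $c$ and $f-c$ are effective and non-zero and
$k/(c.H)=d/(f.H)$. Then $0<k<d$ and $H$ is orthogonal to $dc-kf$. Only finitely
many pairs $(c,k)$ can occur, since $\pi$ has finitely many singular fibres,
and $dc-kf\neq0$, since $f$ is primitive. We choose an ample $H$ outside these
finitely many hyperplanes.

Theorem \ref{MC} now provides $Y$, $\beta$ and an equivalence $\Phi$ whose
kernel is the twisted universal sheaf $\ke$. As $H^3(Y,\IZ)=0$ and $\beta$ is
torsion, we can write $\beta=\alpha_A$ with $A$ rational. The skyscraper sheaf
at $y\in Y$ has Mukai vector $\pt$ and is sent to $\ke_y$, so $\Phi_*(\pt)=v$.

The sheaf $\ke$ is flat over $Y$ with pure one-dimensional fibres. Locally it
is therefore the cokernel of a square matrix that is injective on every fibre.
The determinants of these matrices define a divisor $D\subset Y\times Z$, the
Fitting support, which does not see the twist. By Cramer's rule, $\ke$ is an
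$\ko_D$-module. The fibres of $D\to Y$ are members of $|f|=\IP^1$. Hence
$D=Y\times_{\IP^1}Z$ for a morphism $\pi':Y\to\IP^1$, which is not constant
because all smooth fibres of $\pi$ occur.

The two pull-backs of $\ko_{\IP^1}(1)$ agree on $D$. Omitting the projections
from the notation, we obtain
$$\ke\otimes{\pi'}^*\ko(1)\cong\ke\otimes\pi^*\ko(1).$$
The class $f'={\rm c}_1({\pi'}^*\ko(1))$ is nef and non-zero, and taking Mukai
vectors gives $v(\ke)\cdot(1+f')=v(\ke)\cdot(1+f)$. Thus
$\Phi_*(f'\cdot x)=f\cdot\Phi_*(x)$ for all $x$. By Theorem \ref{main}, i) and
Corollary \ref{crit}, i), the map $\Phi_*$ is an orientation preserving Hodge
isometry.
\end{proof}

\section{Lifting Hodge isometries for large Picard number}\label{Lift}

For a class $\eta$ of square $-2$, let
$s_\eta(x)=x+\langle x,\eta\rangle\eta$ be the associated reflection. The Weyl
group $W(X)$ of an algebraic K3 surface is generated by the $s_\eta$ with
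$\eta\in\Pic(X)$. It acts on the Mukai lattice and fixes $H^0\oplus H^4$. We
shall use the following classical facts.

\smallskip

a) \emph{Surjectivity of the period map} \cite[Thm.\ 7.4.1]{H}. Every
$\sigma\in\Lambda_\IC$ with $\sigma^2=0$ and $(\sigma.\bar\sigma)>0$ spans the
period of a marked K3 surface, which can be found in any prescribed connected
component of the moduli space of marked K3 surfaces.

b) \emph{Global Torelli theorem} \cite[Thm.\ 7.5.3, Sect.\ 8.2]{H}. If a Hodge
isometry $H^2(Y,\IZ)\cong H^2(X,\IZ)$ respects the positive cones, then its
composition with a suitable element of $W(X)$ is induced by an isomorphism
$Y\cong X$.

c) \emph{Weyl group and pencils} \cite[Sect.\ 8.2, Prop.\ 2.3.10]{H}. The group
$W(X)$ is generated by the reflections in classes of smooth rational curves. Up
to sign and the action of $W(X)$, every primitive isotropic class in $\Pic(X)$
is the fibre class of a genus one fibration.

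d) \emph{Embeddings of lattices} \cite[Thms.\ 1.12.4, 1.14.4]{N}. Let $T$ be an
even lattice of signature $(t_+,t_-)$ and $N$ an indefinite even unimodular
lattice of signature $(n_+,n_-)$. If $t_\pm\leq n_\pm$ and
$2\,\rk(T)\leq\rk(N)$, then $T$ embeds primitively into $N$. If $t_\pm<n_\pm$
and $2\,\rk(T)\leq\rk(N)-2$, then the primitive embedding is unique up to
$\OO(N)$.

e) \emph{Spherical twists} \cite{ST}. A spherical object $E$ on an untwisted
algebraic K3 surface defines a Fourier--Mukai autoequivalence that acts on
cohomology as $s_{v(E)}$. We need this for $\ko$, with Mukai vector $(1,0,1)$,
and for $\ko_C(-1)$ on a smooth rational curve $C$, with Mukai vector
$(0,[C],0)$.

\smallskip

For an algebraic K3 surface $Z$, let $\Gamma(Z)$ be the group of Hodge
isometries of $\tH(Z,\IZ)$ generated by
$$-\id,\qquad\exp(\ell)\ \ (\ell\in\Pic(Z)),\qquad\tau:=s_{(1,0,1)},\qquad
W(Z).$$
All its elements lift: use the shift, tensor products with line bundles, and
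c) and e). They also preserve the orientation. This is clear for $-\id$ and
follows from Corollary \ref{crit}, i) for $\exp(\ell)$, while a reflection in a
vector of negative square fixes a positive four-space pointwise.

\begin{lemma}\label{euclid}
Suppose $\Pic(Z)$ contains a hyperbolic plane, and let
$v\in\tH^{1,1}(Z,\IZ)$.

{\rm i)} The $\Gamma(Z)$-orbit of $v$ meets $\Pic(Z)$.

{\rm ii)} If $\langle v,v\rangle=-2$, then $s_v\in\Gamma(Z)$.

{\rm iii)} If $v$ is primitive and isotropic, then its orbit contains a vector
$(0,f,d)$, where $f$ is the fibre class of a genus one fibration and $d>0$.
\end{lemma}

\begin{proof}
i) Choose $e_1,e_2\in\Pic(Z)$ with $e_1^2=e_2^2=0$ and $(e_1.e_2)=1$. Write
$v=(r,ae_1+be_2+m,s)$ with $m$ orthogonal to $e_1$ and $e_2$, and consider the
integral matrix
$$\begin{pmatrix}a&s\\ r&b\end{pmatrix}.$$
We have $\tau(r,\ell,s)=(-s,\ell,-r)$. So the isometries $\exp(e_1)$,
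$\exp(e_2)$, $\tau\exp(e_1)\tau$ and $\tau\exp(e_2)\tau$ leave $m$ unchanged
and turn this matrix into
$$\begin{pmatrix}a+r&s+b\\ r&b\end{pmatrix},\quad
\begin{pmatrix}a&s+a\\ r&b+r\end{pmatrix},\quad
\begin{pmatrix}a-s&s\\ r-b&b\end{pmatrix},\quad
\begin{pmatrix}a&s\\ r-a&b-s\end{pmatrix}.$$
Together with their inverses, they allow us to add any multiple of either row
or column to the other. The Euclidean algorithm then makes the matrix diagonal,
which means $r=s=0$.

ii) Choose $\gamma\in\Gamma(Z)$ with $\gamma(v)\in\Pic(Z)$. Then
$\gamma s_v\gamma^{-1}=s_{\gamma(v)}\in W(Z)$.

iii) By i) and c), the orbit contains a fibre class $(0,f,0)$. Apply
$\exp(\ell)$ with $\ell$ ample to obtain $(0,f,(f.\ell))$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $Z$ and $X$ be algebraic K3 surfaces and $B$ a rational B-field on $X$. If
$\Pic(Z)$ contains a hyperbolic plane, then every orientation preserving Hodge
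isometry $g:\tH(Z,\IZ)\cong\tH(X,B,\IZ)$ lifts.
\end{proposition}

\begin{proof}
We are free to replace $g$ by $g\gamma$ with $\gamma\in\Gamma(Z)$. We may also
replace it by $wg$ with $w\in W(X)$. Indeed, a class $\eta\in\Pic(X)$ of square
$-2$ is orthogonal to $\exp(B)\sigma$, so $g^{-1}(\eta)$ is of type $(1,1)$.
Then $s_\eta\,g=g\,s_{g^{-1}(\eta)}$, and the last reflection lies in
$\Gamma(Z)$ by Lemma \ref{euclid}, ii).

The vector $g^{-1}(\pt)$ is primitive, isotropic and of type $(1,1)$. By Lemma
\ref{euclid}, iii) we may assume that it is $(0,f,d)$, with $f$ a fibre class
and $d>0$. Let $\Phi:\Db(Y,\alpha_A)\cong\Db(Z)$ be the equivalence of
Proposition \ref{jacobian}. It suffices to lift
$$h:=g\circ\Phi_*:\tH(Y,A,\IZ)\cong\tH(X,B,\IZ).$$

This Hodge isometry is orientation preserving and fixes $\pt$. By Corollary
\ref{crit}, ii), the Global Torelli theorem b) applies to $\bar h$. After
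composing $g$ with an element of $W(X)$, we may therefore identify $Y$ with $X$
in such a way that $\bar h=\id$.

The vector $h(1,0,0)$ is isotropic with degree zero part $1$, so it equals
$\exp(c)$ for some $c\in H^2(X,\IZ)$. The isometry $\exp(-c)\circ h$ fixes
$(1,0,0)$ and $\pt$. Hence it preserves $H^2(X,\IZ)$, and it acts there as
$\bar h=\id$. Thus $h$ is multiplication by $\exp(c)$.

Since $h$ respects the Hodge structures, $\exp(A+c)\sigma=\exp(B)\sigma$, that
is, $(B-A-c)^{0,2}=0$. Lemma \ref{basic}, iii) yields an $\alpha_{B-A}$-twisted
line bundle $L$ with $\ch^{B-A}(L)=\exp(c)$. The equivalence
$$L\otimes(~~):\Db(X,\alpha_A)\cong\Db(X,\alpha_B)$$
has kernel $\Delta_*L$, and by (\ref{diag}) it induces $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm ii)}]
Let $T(X)$ be the transcendental lattice of $X$, and put
$$T:=\bigl(\exp(B)\cdot T(X)_\IQ\bigr)\cap H^*(X,\IZ).$$
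This is a primitive sublattice of signature $(2,20-\rho(X))$ and of rank at
most ten, and $\exp(B)\sigma\in T_\IC$. By d), it embeds primitively into
$N=U^{\oplus2}\oplus(-E_8)^{\oplus2}$, which has signature $(2,18)$. Again by
d), the composite embedding
$$T\subset N\subset N\oplus U=\Lambda\subset\widetilde\Lambda$$
extends to an isometry $H^*(X,\IZ)\cong\widetilde\Lambda$.

By a), the image of $\exp(B)\sigma$ is the period of a marked K3 surface $Z$.
As this period lies in $N_\IC$, the Picard group of $Z$ contains $U$. In
particular, $Z$ is algebraic. By construction we have a Hodge isometry
$$g_0:\tH(Z,\IZ)\cong\tH(X,B,\IZ).$$
The Hodge isometry $(r,\ell,s)\mapsto(-r,\ell,-s)$ of $\tH(Z,\IZ)$ reverses the
orientation, so we can arrange that $g_0$ preserves it. By Proposition
\ref{key}, both $g_0$ and $g\circ g_0$ lift. Hence so does $g$.
\end{proof}

\begin{remark}
The assumption $\rho(X)\geq12$ served only to find two orthogonal hyperbolic
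planes in $\tH^{1,1}(X,B,\IZ)$, and the proof works whenever these exist. It
does not give the extension to arbitrary Picard number obtained in \cite{HS2}.
\end{remark}

It remains to deduce Corollary \ref{group}. The choice of periods is that of
\cite[Rem.\ 6.3]{HS1}.

\begin{proof}[Proof of Corollary \ref{group}]
Let $\ell\in\Lambda$ be the degree two part of $g^{-1}(\pt)$. The matrix
computation in Lemma \ref{euclid} shows that every vector of $U\oplus U$ can be
moved into one summand by an isometry. Using this twice, we find a copy of
$U\oplus U$ in $\Lambda$ that is orthogonal to $\ell$. It contains two
orthogonal vectors $t_1,t_2$ of square $2$.

Since $g(t_k)$ is orthogonal to $\pt$, we can write $g(t_k)=(0,t'_k,n_k)$,
where $t'_1,t'_2\in\Lambda$ are again orthogonal of square $2$. They span a
primitive sublattice, because the non-zero classes of its discriminant group
are represented by $t'_1/2$, $t'_2/2$ and $(t'_1+t'_2)/2$, none of which has
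even square. As $\Lambda$ is unimodular, there is a class $B'\in\Lambda$ with
$(B'.t'_k)=n_k$ for $k=1,2$. Setting $\sigma=t_1+it_2$ and
$\sigma'=t'_1+it'_2$, we obtain $g(\sigma)=\exp(B')\sigma'$.

By a) and Ehresmann's theorem, a given K3 structure on $M$ can be deformed to
K3 structures $X$ and $X'$ on $M$ with periods $\sigma$ and $\sigma'$. Both
have Picard number $20$ and are algebraic. The natural orientation varies
continuously with the complex structure and with the B-field, so $(X,0)$ and
$(X',B')$ induce the same orientation on $\widetilde\Lambda$. Hence
$g:\tH(X,\IZ)\cong\tH(X',B',\IZ)$ is an orientation preserving Hodge isometry,
and Theorem \ref{main}, ii) applies.
\end{proof}

\end{document}
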